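# Optimal spin gap and Néel order of commensurate Bose-Bose mixtures in one-dimensional optical lattices beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the antiferromagnetic phase of a mass-imbalanced bosonic mixture on a chain, in the intermediate-coupling regime where its spin gap is largest. For hard-core atoms and an immobile heavy species, we obtain the spin gap in closed form and prove that its global maximum is $0.409\,t_1$, reached at $U=2.215\,t_1$. Here $t_1$ is the light hopping and $U$ the inter-species repulsion. For mobile heavy atoms, we prove explicit lower bounds on the spin gap, the charge gap and the Néel order, which are nontrivial at the hopping ratios of $^{87}$Rb-$^{41}$K gases. Finally, we prove that for every $U>0$ the phase and its gaps are stable when the intra-species repulsions are large but finite.

## 1 Introduction

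Two-component Bose gases in optical lattices are a flexible platform for quantum magnetism. With one atom per site the species label acts as a spin 1/2, and virtual tunneling produces an XXZ exchange of adjustable anisotropy [1,2]. The main experimental obstacle is the small size of this exchange, so it is important to know how large the magnetic gap can be made.

Dalmonte *et al.* [3] addressed this question for one-dimensional Rb-K mixtures. Extrapolating density-matrix-renormalization-group (DMRG) data from rings of up to 32 sites, they found a Néel phase whose spin gap has a broad maximum near $U\simeq2t_K$. They stressed that this maximum is out of reach of strong-coupling perturbation theory.

For hard-core atoms the mixture maps onto the asymmetric Hubbard chain. There, DMRG and bosonization indicate an ordered, gapped phase whenever the hoppings differ [4,5], but they give neither a proof nor an exact gap. Rigorous work has concentrated on limiting cases. If one species is immobile (the Falicov-Kimball model), the alternating configuration is the ground state for all $U$ [6]. Other fillings of that chain have been studied at large $U$ and within families of periodic configurations [7,8]. Slowly moving heavy particles have been treated at strong coupling [9] and, by a Peierls argument, in two dimensions [10]. Recently Grover [11] proved an explicit charge gap for the ordinary Hubbard model. On a chain his bound requires $U>4(1+\sqrt2)t$, and it says nothing about the spin gap of the repulsive model.

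In this work we treat the intermediate regime analytically and in the thermodynamic limit. To our knowledge, this gives the first exact determination of the optimal spin gap, and the first proof of Néel order in this chain at intermediate coupling with both species mobile.

In Sec. 2 we define the model, state the results and apply them to Rb-K parameters. In Sec. 3 we compute the spin gap for immobile heavy atoms, by showing that equal domain walls repel at every distance. In Sec. 4 we restore the heavy hopping and control the world lines of the walls. In Sec. 5 we remove the hard-core constraint, and in Sec. 6 we discuss what remains open.

## 2 Model Hamiltonian and energy scales

On a ring of $L=2M$ sites, with $M$ even, we consider

$$
H=-\sum_{i,\alpha}t_\alpha(a^\dagger_{i,\alpha}a_{i+1,\alpha}+\text{h.c.})+U\sum_i(n_{i,1}-\tfrac12)(n_{i,2}-\tfrac12)+\sum_{i,\alpha}\frac{U_\alpha}{2}n_{i,\alpha}(n_{i,\alpha}-1).\tag{1}
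$$

Species 1 is light, species 2 is heavy, $t_2\ge0$ and $U>0$. We set $t_1=1$, $u=U/2$ and $\sigma_i=2n_{i,2}-1$. If $E(N_1,N_2)$ is the lowest energy at given particle numbers, the gaps of Ref. [3] are

$$
\Delta_s=\tfrac12[E(M-1,M+1)+E(M+1,M-1)]-E(M,M),
$$
$$
\Delta_c=\tfrac12[E(M+1,M+1)+E(M-1,M-1)]-E(M,M).
$$

The shifts by $1/2$ in Eq. (1) cancel in both. Lower and upper bounds below refer to the lower and upper limits as $L\to\infty$, and $o(1)$ denotes a term vanishing in that limit.

Two energy scales govern the problem. With $F(C)=(2u^2+4+2\sqrt C)^{1/2}$, they are

$$
2\varepsilon=F(u^4+4u^2)-F(u^4)=u+\sqrt{u^2+4}-2\sqrt{u^2+1},\tag{2}
$$
$$
2\kappa=F(u^4+4u^2+2)-F(u^4+2).\tag{3}
$$

They satisfy $0<\kappa<\varepsilon<\min(u,1)$. We will see that $\varepsilon$ is the energy of an isolated domain wall, while $\kappa$ bounds the cost of walls at any density.

### 2.1 Results

***i) Exact spin gap.*** Let $U_1=U_2=\infty$ and $t_2=0$. For every $U>0$ one has $\min(3\kappa,2\varepsilon)\le\Delta_s\le2\varepsilon$. For $U\ge2t_1$ the two bounds coincide, so that

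$$
\Delta_s=\frac U2+\sqrt{\frac{U^2}{4}+4t_1^2}-\sqrt{U^2+4t_1^2}.\tag{4}
$$

The maximum over all $U>0$ is unique. It equals $\Delta^*\simeq0.409\,t_1$ and is reached at $U^*\simeq2.215\,t_1$.

***ii) Mobile heavy atoms.*** Let $U_1=U_2=\infty$ and $\lambda=1/\arctan(1/3)\simeq3.108$. If $t_2<\kappa/\lambda$, then

$$
\Delta_s,\ \Delta_c\ \ge\ \kappa-\lambda t_2 .\tag{5}
$$

If $0<t_2<\kappa/4$, the half-filled ground state satisfies, uniformly in $x$,

$$
(-1)^x\langle\sigma_0\sigma_x\rangle\ \ge\ 1-\frac{2t_2^2}{\kappa^2-16t_2^2}.\tag{6}
$$

In particular, there is Néel long-range order for $t_2<\kappa/\sqrt{18}$.

***iii) Soft-core atoms.*** Fix $U>0$ and any finite cutoff $n_{\max}$ on the site occupations, and let $\eta=t_2+1/U_1+1/U_2$. There are constants $\eta_0>0$ and $C$, depending only on $U$ and $n_{\max}$, such that for $\eta\le\eta_0$:

- The two lowest levels lie at half filling and become degenerate as $L\to\infty$. All other levels lie at least $(1-C\eta)\kappa$ above them.
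- The gaps $\Delta_s$ and $\Delta_c$ equal their values at $\eta=0$ up to a factor between $1-C\eta$ and $1+C\eta$.
- The ground state has $(-1)^x\langle\sigma_0\sigma_x\rangle\ge1-C\eta$.

### 2.2 Application to Rb-K mixtures

The lattices considered in Ref. [3] have $(t_K,\,t_{Rb}/t_K)=(5.4\text{ nK},\,0.050)$ and $(2.8\text{ nK},\,0.033)$. The corresponding values of $\Delta^*$ are 2.2 nK and 1.1 nK. Table 1 evaluates the hard-core formulas at these hopping ratios.

| $U/t_1$ | 2.2 | 3 | 4 | 5 |
|---|---|---|---|---|
| Exact $\Delta_s$ at $t_2=0$ | 0.409 | 0.394 | 0.356 | 0.316 |
| $\kappa$ | 0.1529 | 0.1735 | 0.1691 | 0.1544 |
| Gap bound (5), $t_2=0.033$ | 0.050 | 0.070 | 0.066 | 0.051 |
| Gap bound (5), $t_2=0.050$ | – | 0.018 | 0.013 | – |
| Order bound (6), $t_2=0.033$ | 0.63 | 0.82 | 0.80 | 0.66 |

**Table 1.** Values of Eqs. (3)–(6), with energies in units of $t_1$.

Equation (4) displays both features seen numerically in Ref. [3]. Its maximum is near $U=2t_1$, and it has a plateau, staying within 10% of $\Delta^*$ for $2\le U/t_1\le3.6$. At large $U$ it reduces to the superexchange value $2t_1^2/U$, which at $U^*$ is too large by a factor 2.2.

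## 3 Exact spin gap for immobile heavy atoms

In this section and the next the atoms are hard-core. A *wall* is a bond with $\sigma_i=\sigma_{i+1}$. We write $n_e$ and $n_o$ for the numbers of walls on even and odd bonds.

### 3.1 Reflection positivity and the cost of a wall

We first recall a standard tool [12,13], valid for any $t_2\ge0$. Divide the ring into $M$ blocks $\{2j,2j+1\}$. A *condition* $f_j$ inserts real operators of block $j$ at given imaginary times, and confines the block to given occupation states during given time intervals. Let $Z_\Pi(f_1,\dots,f_M)$ be the trace $Z_\Pi=\mathrm{Tr}\,\Pi e^{-\beta H}$ with these conditions imposed. Here $\Pi$ is either the identity, in which case we write $Z$, or the projector on $N_1=N_2=M$.

Cut the ring between blocks into equal halves. Let $\theta$ be the reflection combined with $a\leftrightarrow a^\dagger$ for both species. It exchanges the Hamiltonians of the halves, and every hopping term across the cut has the form $-t_\alpha O\,\theta(O)$. The projector $\Pi$ is also a sum of terms $O\,\theta(O)$, one for each pair of particle numbers in the left half.

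Expanding in the crossing terms therefore shows that $Z_\Pi$ is a positive semidefinite form in the conditions of the two halves. The chessboard estimate (Ref. [13], Theorem 4.1) then gives

$$
|Z_\Pi(f_1,\dots,f_M)|\le\prod_jZ_\Pi(f_j,\theta f_j,f_j,\theta f_j,\dots)^{1/M}.\tag{7}
$$

The same expansion writes $\mathrm{Tr}\,e^{i\sum_\alpha\phi_\alpha(N_\alpha-M)}e^{-\beta H}$ as a sum of squared moduli. A nonnegative function has its largest Fourier coefficient at zero, so

$$
Z\le(L+1)^2Z_\Pi .\tag{8}
$$

In particular, $E(M,M)$ is the absolute ground-state energy.

Now take $t_2=0$, so that $\sigma$ is conserved. Let $E(\sigma)$ be the lowest energy at given $\sigma$. Call $E_N$ and $E_4$ its values for the patterns ${+}{-}{+}{-}\cdots$ and ${+}{+}{-}{-}\cdots$. Repeated reflection of a block produces the second pattern if the block is a wall, and the first otherwise. Letting $\beta\to\infty$ in Eq. (7), for both choices of blocks, we get

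$$
E(\sigma)\ge E_N+\kappa_L\,n_e,\qquad E(\sigma)\ge E_N+\kappa_L\,n_o,\qquad\kappa_L=(E_4-E_N)/M.\tag{9}
$$

To evaluate $\kappa_L$ we map the light atoms to free fermions with one-body Hamiltonian $h_\sigma=T+u\sigma$, where $T$ is the hopping matrix. The boundary condition depends on the parity of $N_1$, which affects the Néel band energy only by an exponentially small amount. For a fixed boundary condition, the minimum of $H-\mu(N_1-M)$ is $\Omega_\sigma(\mu)=-\frac12\mathrm{Tr}|h_\sigma-\mu|$. The Néel spectrum has the gap $(-u,u)$. Hence, for $|\mu|<u$,

$$
\Omega_\sigma(\mu)=E_N-\int_{-\infty}^\infty\frac{d\omega}{2\pi}\ln|R(\mu+i\omega)|+o(1),\qquad R(z)=\frac{\det(z-h_\sigma)}{\det(z-h_N)}.\tag{10}
$$

We introduce

$$
p=\sqrt{u^2-z^2},\qquad q=\sqrt{u^2+4-z^2},\qquad r=\frac{q-p}{q+p}=\frac4{(p+q)^2},
$$

and we will use the elementary integral

$$
\frac1\pi\int_0^\infty d\omega\,\ln\frac{\omega^4+(2u^2+4)\omega^2+C}{\omega^4}=F(C).\tag{11}
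$$

At $z=i\omega$, the four-site transfer matrices of the two patterns have traces $d_N=p^2q^2+2$ and $d_4=d_N-4u^2>2$. Therefore

$$
\lim_{L\to\infty}\kappa_L=\int_0^\infty\frac{d\omega}{2\pi}\int_{d_4}^{d_N}\frac{dy}{\sqrt{y^2-4}}\ >\ \int_0^\infty\frac{d\omega}{2\pi}\ln\frac{d_N}{d_4}=\kappa.\tag{12}
$$

### 3.2 Equal walls repel

Consider a configuration whose only walls are two ${+}{+}$ bonds. Their distance $d\le M$ is odd.

The expansion of the determinant over permutations is $\prod_i(z-u\sigma_i)$ times the partition function of non-overlapping dimers, plus a winding term $\pm2$. A dimer has weight $1/p^2$ on an ordinary bond and $(1-\zeta)/p^2$ on a wall, where $\zeta=2u/(u-z)$. The dimer transfer matrix $\begin{pmatrix}1&1/p\\1/p&0\end{pmatrix}$ has eigenvalues $(p\pm q)/2p$, with ratio $-r$. The dimer density is $\nu=(1-p/q)/2$, so that $\nu(1-\nu)=1/q^2$. Inserting the two walls gives

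$$
R=\frac{z-u}{z+u}\left[(1-\zeta\nu)^2-\frac{\zeta^2r^d}{q^2}\right]+O(|r|^M)=R_\infty\,(1-\rho^2r^d)+O(|r|^M),\tag{13}
$$
$$
R_\infty=-\frac{(up/q-z)^2}{p^2},\qquad\rho=\frac{2u/q}{up/q-z}.
$$

Take $\mathrm{Re}\,z=\mu\in(-u,0)$ and set $p_0=\sqrt{u^2-\mu^2}$. On this line $\mathrm{Re}\,p\ge p_0$, $\mathrm{Re}\,q\ge2$ and $\mathrm{Re}(p/q)>0$. It follows that $|r|<1$ and

$$
|\rho^2r|\le\frac{u^2}{u^2-p_0^2}\left(1+\frac{p_0}2\right)^{-2}.
$$

We fix $\mu$ close enough to $-u$ that this bound is less than 1. The main term of Eq. (13) is then bounded away from zero. Since $r=O(\omega^{-2})$, the remainder contributes $o(1)$ to Eq. (10), uniformly in $d$.

*The factor $R_\infty$.* On the imaginary axis $|R_\infty|=1-4u^2/p^2q^2$. By Eq. (11), its contribution to Eq. (10) at $\mu=0$ is $2\varepsilon$. Along any vertical line in the strip $-u<\mathrm{Re}\,z\le0$, the argument of $up/q-z$ goes from $\pi/2$ to $-\pi/2$, so that of $R_\infty$ changes by $-2\pi$. By the Cauchy-Riemann equations the contribution has $\mu$-derivative 1. It thus equals $2\varepsilon+\mu$.

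*The interaction.* The second factor contributes

$$
W_d=\mathrm{Re}\sum_{m\ge1}\frac1m\int\frac{d\omega}{2\pi}\,\rho^{2m}r^{md}.
$$

Each integrand is analytic and decaying in the strip, so each term can be moved separately to $z=i\omega$. There it can be written as

$$
\int\frac{d\omega}{2\pi}\rho^{2m}r^{md}=\int_0^\infty\frac{s^{2m-1}\,ds}{(2m-1)!}\int\frac{d\omega}{2\pi}\,e^{i\omega s}\left(\frac{2u}q\right)^{2m}r^{md}\,e^{-sup/q}.\tag{14}
$$

As functions of $\omega^2$, the quantities $q$, $p+q$ and $p/q=(1-4/q^2)^{1/2}$ are Bernstein functions, meaning that they are positive with a completely monotone derivative. Negative powers and decaying exponentials of such functions are completely monotone, and so are products of these. By Bernstein's theorem [14], the function multiplying $e^{i\omega s}$ in Eq. (14) is a positive mixture of Gaussians in $\omega$. Its Fourier transform is nonnegative. We conclude that

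$$
\Omega_\sigma(\mu)=E_N+2\varepsilon+\mu+W_d+o(1),\qquad W_d\ge0,\qquad\lim_{d\to\infty}W_d=0.\tag{15}
$$

### 3.3 The gap and its maximum

By particle-hole symmetry, $\Delta_s=E(M-1,M+1)-E_N$.

For the upper bound take $d=M-1$. The function $\Omega_\sigma(\mu)-E_N$ is concave, with integer slopes $M-N_1$. By Eq. (15) it converges to $2\varepsilon+\mu$ on an interval of $\mu$. For large $L$ the minimizer therefore has $N_1=M-1$ and energy $E_N+2\varepsilon+o(1)$.

For the lower bound, note that $\sum_i\sigma_i=2$ forces both $n_e$ and $n_o$ to be odd. If $n_e=n_o=1$, both walls are of type ${+}{+}$, and the energy at $N_1=M-1$ is at least $\Omega_\sigma(\mu)-\mu\ge E_N+2\varepsilon-o(1)$. Otherwise Eqs. (9) and (12) give an energy of at least $E_N+3\kappa$. This proves the two-sided bound in *i)*.

With $C_0=u^4$ and $C_1=u^4+4u^2$, rationalizing Eqs. (2) and (3) gives

$$
\frac\kappa\varepsilon=\frac{\sqrt{C_1}+\sqrt{C_0}}{\sqrt{C_1+2}+\sqrt{C_0+2}}\cdot\frac{F(C_1)+F(C_0)}{F(C_1+2)+F(C_0+2)}.
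$$

In each fraction the numerator increases with $u$, while the excess of the denominator over the numerator decreases. Hence $\kappa/\varepsilon$ increases with $u$. At $u=1$,

$$
\frac\kappa\varepsilon=\frac{\sqrt{6+2\sqrt7}-\sqrt{6+2\sqrt3}}{1+\sqrt5-2\sqrt2}\simeq0.696>\frac23 .
$$

So $3\kappa>2\varepsilon$ for all $u\ge1$, which proves Eq. (4).

Finally, $d(2\varepsilon)/du=1+u/\sqrt{u^2+4}-2u/\sqrt{u^2+1}$ equals 1 at $u=0$ and tends to 0 at infinity. Its own derivative changes sign once, from negative to positive. It therefore has exactly one zero, $u^*\simeq1.1076$. Since $u^*>1$ and $\Delta_s\le2\varepsilon$ for every $U$, this is the global maximum of $\Delta_s$.

## 4 Gaps and Néel order for mobile heavy atoms

We now combine the chessboard form of the Peierls argument [15] with a winding argument for the gap. The latter was used in Refs. [16,11] for particle and hole world lines. Here the world lines are those of the walls, and their tension is generated entirely by the light atoms.

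### 4.1 Wall contours

Expanding $Z_\Pi$ in both hoppings gives a probability measure on occupation histories of period $\beta$. Draw a vertical segment on each even bond for as long as it is a wall. A heavy hop on the bond $(2j+1,2j+2)$ toggles the wall status of blocks $j$ and $j+1$; at that time, join the two blocks by a horizontal step. No other event changes an even wall.

The segments and steps thus form disjoint simple closed curves, the *even contours*. Odd contours are defined in the same way and obey the same estimates.

Consider a contour $\gamma$ with $n$ steps and total vertical length $|\gamma|$. Its probability density, with respect to the step times, is obtained by inserting $n$ heavy hopping operators and confining the blocks to wall states along the segments. All matrix elements involved are nonnegative. We may therefore replace each inserted hopping operator by the entrywise larger operator $t_2X_iX_{i+1}$, where $X_i=a_{i,2}+a^\dagger_{i,2}$ is unitary. This produces a product of block conditions, to which Eq. (7) applies.

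Suppose $\gamma$ spends a total time $\ell$ on a given block. In the reflected configuration, all even bonds are walls during that time, and no heavy atom can move. Hölder's inequality for traces bounds its weight by $Z^{1-\ell/\beta}Z_w^{\ell/\beta}$, where $Z_w$ is the $t_2=0$ partition function restricted to $n_e=M$.

Equation (9) gives $Z_w\le8^Me^{-\beta E_4}$, and the variational principle gives $Z\ge e^{-\beta E_N}$. Since the inequality (12) is strict, for large $L$ and $\beta$ each visited block contributes at most $(Z/Z_\Pi)^{1/M}e^{-\kappa\ell}$. Unvisited blocks contribute 1. For $\Pi=1$ we obtain

$$
\text{density of }\gamma\ \le\ t_2^{\,n}\,e^{-\kappa|\gamma|}.\tag{16}
$$

A contour with $n\ge1$ steps visits at most $n$ blocks. By Eq. (8), the same bound then holds at half filling with $t_2$ replaced by $t_2(L+1)^{2/M}$, which tends to $t_2$. For $n=0$ there is only a bounded prefactor.

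### 4.2 Charge and spin gaps

Take $\Pi=1$. Orient ${+}{+}$ segments upward, ${-}{-}$ segments downward, and steps along the motion of the atom. Particle conservation makes these orientations consistent, and $N_2-M$ is the total winding number of the even contours in the time direction. If $N_2\ne M$, some contour winds and has $|\gamma|\ge\beta$. For $0<\Delta<\kappa$, its density is at most $e^{-\beta\Delta}t_2^ne^{-(\kappa-\Delta)|\gamma|}$.

Traverse such a contour starting upward from a crossing of the line $\tau=0$. It consists of segments of lengths $\tau_0,\dots,\tau_n$, the last being fixed by the others. Call an interior segment a *turn* if the steps before and after it have opposite directions, and a *passage* otherwise.

If two consecutive interior segments run in opposite vertical directions and one of them is a turn, the turn must be the longer one. Otherwise the contour would intersect itself. In particular, they cannot both be turns. We keep only this constraint.

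With $y=1-e^{-(\kappa-\Delta)\tau}$, each length integral becomes $(\kappa-\Delta)^{-1}\int_0^1dy$. The sum over the next segment is given by the positivity-preserving operator

$$
(Kf)_{\rm pass}(y)=I+\int_0^1f_{\rm pass}+\int_y^1f_{\rm turn},\qquad(Kf)_{\rm turn}(y)=I+\int_0^yf_{\rm pass}.
$$

Here $I=\int_0^1(f_{\rm pass}+f_{\rm turn})$ accounts for an unchanged vertical direction, and the other terms for a reversal. Choose

$$
f_{\rm pass}=\cos(y/\lambda+\arctan\tfrac12),\qquad f_{\rm turn}=\sin(y/\lambda+\arctan\tfrac12).
$$

Since $\arctan\frac12+\arctan\frac13=\pi/4$, one finds $I=\lambda/\sqrt5$ and $Kf=\lambda f$. Both components of $f$ are bounded away from zero, so $K^n1\le C\lambda^n$. Therefore

$$
\mathrm{Prob}(N_2\ne M)\le CM\,e^{-\beta\Delta}\sum_{n\ge0}\left(\frac{\lambda t_2}{\kappa-\Delta}\right)^n.\tag{17}
$$

The series converges for $\Delta<\kappa-\lambda t_2$. Letting $\beta\to\infty$ gives $E(N_1,N_2)\ge E(M,M)+\Delta$ whenever $N_2\ne M$. This proves Eq. (5).

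### 4.3 Long-range order

Now work at half filling with $g=4t_2/\kappa<1$, and take $\beta\to\infty$ before $L\to\infty$. If $(-1)^x\sigma_0\sigma_x=-1$ at $\tau=0$, some contour crosses the interval between sites $0$ and $x$ an odd number of times.

Contours that wind in time are negligible, by the estimate leading to Eq. (17). Those that wind in space and cross $\tau=0$ have at least $M$ steps. Their total weight is at most $M\sum_{n\ge M}g^n\to0$. What remains is the event that a contractible contour encloses one of the two sites.

Traversed counterclockwise, such a contour crosses $\tau=0$ upward on the right of the site and downward on its left. There are $d$ ways to place these crossings $d$ blocks apart, and they cut the contour into two arcs. Ignoring self-avoidance, each arc has total weight at most

$$
G(d)=\sum_{n\ge1}(2t_2)^nP_n(d)\int\frac{d\omega}{2\pi}\frac{(2\kappa)^{n-1}}{(\kappa^2+\omega^2)^n}=\frac14\sum_{n\ge1}g^nc_{n-1}P_n(d).
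$$

Here $P_n$ is the distribution of an $n$-step simple random walk, and $c_m=4^{-m}\binom{2m}m$.

The identity $(n-2k)\binom nk^2=n\big[\binom{n-1}k^2-\binom{n-1}{k-1}^2\big]$ telescopes. Together with $c_m^2\le1/(2m+1)$, it gives

$$
\sum_{d\ge1}d\,P_n(d)^2=\frac n4\,c_{\lfloor n/2\rfloor}^2\le\frac14 .
$$

Even and odd $n$ contribute to disjoint sets of $d$. Apply the triangle inequality to each set, in the norm $(\sum_d d\,G(d)^2)^{1/2}$, and use $\sum_m c_mg^m=(1-g)^{-1/2}$. The result is

$$
\sum_{d\ge1}d\,G(d)^2\le\frac{g^2}{256}\sum_\pm\left[\frac1{\sqrt{1-g}}\pm\frac1{\sqrt{1+g}}\right]^2=\frac{g^2}{64(1-g^2)}.
$$

With two sites and two families of contours, the probability of a negative sign is at most four times this quantity. Hence $(-1)^x\langle\sigma_0\sigma_x\rangle\ge1-g^2/[8(1-g^2)]$, which is Eq. (6).

## 5 Finite intra-species interactions

At finite $U_\alpha$ particle-hole symmetry is lost, and Eq. (7) is no longer available. We follow instead the stability strategy of Bravyi and Hastings [17], which combines quasi-adiabatic continuation [18] with a relative bound. Our reference Hamiltonian is not frustration free, and hopping onto occupied sites is not small in norm, so we give the argument in full.

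We say that an operator has *size* $\eta$ if it is a translation-covariant sum $\sum_XW_X$ over arcs $X$, with $\|W_X\|\le C_k\eta|X|^{-k}$ for every $k$, uniformly in $L$. We use two consequences of the Lieb-Robinson bounds [19,20]:

- Up to constants, the size is preserved by averaging the time evolution against a rapidly decaying function. This holds for any Hamiltonian with bounded bond terms, however large its on-site terms.
- Up to constants, the size is preserved by a unit-time flow whose generator has size $O(1)$. If the generator has size $\eta$, the flow changes a single-site observable by $O(\eta)$ in norm.

### 5.1 Reference Hamiltonian

Label the site states of each species by $|m,k\rangle$, with $m\in\{0,1\}$, $0\le k<n_{\max}$ and $n=m+k$. The physical states are $|0,0\rangle$ and $|1,k\rangle$. The others are auxiliary, and $a$ and $a^\dagger$ are taken to vanish on them. The intra-species energy is $U_1D_1+U_2D_2$, with $D_\alpha=\sum_ik_{i,\alpha}(k_{i,\alpha}+1)/2$. Let $H_{\rm FK}$ be the hard-core Hamiltonian at $t_2=0$, acting on the labels $m$. In this subsection $\sigma_i$ stands for $2m_{i,2}-1$.

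Write $H=H_0+H'$. Here $H'$ contains the heavy hopping and the part $V$ of the light hopping that changes $D_1$. The difference $H_0-H_{\rm FK}-U_1D_1-U_2D_2$ is a sum of bounded Hermitian bond terms, each of which annihilates the states with all $k=0$ on that bond. For small $\eta$ we thus have

$$
H_0\ge H_{\rm FK}+D_1+D_2,
$$

and $H_0=H_{\rm FK}$ on the subspace $D_1=D_2=0$. By Eqs. (9) and (12), $H_0$ has the two Néel ground states and a gap of at least $\kappa$ for large $L$.

We turn these ground states into product states by a Foldy-Wouthuysen rotation [21]. Set

$$
\Theta=\arctan(T/u),\qquad\Lambda=\sqrt{T^2+u^2},\qquad S=[\sigma,\Theta]/4 .
$$

For a Néel pattern $\sigma$ anticommutes with $T$, and

$$
e^Sh_\sigma e^{-S}=(\cos\Theta+\sigma\sin\Theta)(T+u\sigma)=\sigma\Lambda .
$$

We second-quantize $S$ with the boundary condition of the sector $N_1=M$, placing Jordan-Wigner strings along the shorter arc. This generator has size $O(1)$, because the entries of $\Theta$ decay exponentially. In sectors of the opposite parity it agrees with the corresponding $S$ up to an exponentially small error. In the rotated frame, the ground states are the alternating product states $|\pm\rangle$ with $m_{i,1}=1-m_{i,2}$.

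For general $\sigma$, compare $e^Sh_\sigma e^{-S}$ with $\tilde h=(\sigma\Lambda+\Lambda\sigma)/2$. The entries of their difference decay exponentially off the diagonal, depend exponentially weakly on distant $\sigma_i$, and vanish for the Néel patterns. Its trace norm is therefore at most $Cn_w$, where $n_w=n_e+n_o$.

The matrix $\tilde h$ does not connect sites of opposite $\sigma$. It is $\ge u$ on the $+$ sites and $\le-u$ on the $-$ sites. Its second quantization thus exceeds its minimum by at least $uQ$, where $Q$ counts the sites with $m_{i,1}=m_{i,2}$. Using the Kennedy-Lieb inequality $\mathrm{Tr}|h_\sigma|\le\mathrm{Tr}\,\Lambda$ [6], we get in the rotated frame

$$
H_{\rm FK}-E_N\ge uQ-Cn_w-o(1).
$$

Equation (9) also gives $H_{\rm FK}-E_N\ge\kappa n_w/2$. A convex combination of the two bounds yields, for some $c>0$,

$$
H_0-E_N\ge c\,\mathcal N-o(1),\qquad\mathcal N=Q+n_w+D_1+D_2 .\tag{18}
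$$

### 5.2 Quasi-adiabatic continuation

Return to the original frame and let $H_s=H_0+sH'$. Suppose that, for $s\le s_0\le1$, its two lowest levels are separated from the rest by at least $\kappa/2$. Choose a real, even Schwartz function $w$ with $\int w=1$ and Fourier transform supported in $(-\kappa/2,\kappa/2)$. With $O(\tau)=e^{i\tau H_s}Oe^{-i\tau H_s}$, define

$$
\mathcal F(O)=\int d\tau\,w(\tau)\,O(\tau),\qquad\mathcal I(O)=\int d\tau\,w(\tau)\int_0^\tau d\tau'\,O(\tau').
$$

The unitary solving $\partial_s\mathcal U_s=i\,\mathcal I(H')\,\mathcal U_s$, with $\mathcal U_0=1$, transports the projector on the two lowest levels [19]. The operator $\mathcal F(H')$ commutes with that projector. Since $i[H_s,\mathcal I(O)]=\mathcal F(O)-O$, we have

$$
\mathcal U_s^\dagger H_s\,\mathcal U_s=H_0+W,\qquad W=\int_0^sds'\;\mathcal U_{s'}^\dagger\,\mathcal F(H')\,\mathcal U_{s'},
$$

and $W$ leaves the ground space of $H_0$ invariant.

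Although $V$ is not small, $W$ is. Divide each matrix element of $V$ by the change it produces in $U_1D_1$. This defines a sum of bond terms $B$, of size $1/U_1$, with $V=[U_1D_1,B]$ and $[D_2,B]=0$. Hence $H'=[H_s,B]+V'$, where $V'$ has size $\eta$. Moreover,

$$
\mathcal F([H_s,B])=i\int d\tau\,w'(\tau)B(\tau),\qquad\mathcal I([H_s,B])=-i\,[\mathcal F(B)-B].
$$

Both $W$ and the generator of $\mathcal U_s$ therefore have size $\eta$.

### 5.3 Relative bound

In the rotated frame $W=\sum_XW_X$ still has size $\eta$. We discard the terms with $|X|>L/4$, whose sum vanishes faster than any power of $1/L$. For the others, write

$$
W_X|\pm\rangle=w_X^\pm|\pm\rangle+\sum_{Y\subset X}\varphi^\pm_{X,Y}.
$$

Here $\varphi^\pm_{X,Y}$ collects the configurations for which $Y$ is the smallest arc containing all differences from $|\pm\rangle$.

Let $\bar Y$ be $Y$ together with its two neighboring sites. Let $O^\pm_{X,Y}$ be the operator on $\bar Y$ that maps the pattern of $|\pm\rangle$ to that of $\varphi^\pm_{X,Y}$ and annihilates the orthogonal complement. Because $W$ preserves the span of $|\pm\rangle$, the sum $\sum_X\varphi^\pm_{X,Y}$ vanishes faster than any power of $1/L$. It follows that $\sum_{X,Y}O^\pm_{X,Y}=o(1)$.

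Let $\pi^\pm_X$ project on the pattern of $|\pm\rangle$ in $X$, and define

$$
W'_X=W_X-\sum_\pm w^\pm_X\pi_X^\pm-\sum_{Y,\pm}(O^\pm_{X,Y}+\text{h.c.}).
$$

A translation exchanges $|+\rangle$ and $|-\rangle$, so $w^-_{X+1}=w^+_X$. Consequently

$$
W=\text{const}+\sum_X\left[W_X'+w_X^+(\pi_X^++\pi^-_{X+1}-1)\right]+o(1).
$$

Each bracket is Hermitian, acts on $\bar X$, has norm at most $C|X|^2\|W_X\|$, and annihilates both $|+\rangle$ and $|-\rangle$. As a quadratic form it is therefore bounded by its norm times $1-\pi^+_{\bar X}-\pi^-_{\bar X}$. This projector is in turn bounded by the part of $\mathcal N$ supported in $\bar X$.

Summing over $X$ gives $\pm(W-\text{const})\le C\eta\,\mathcal N+o(1)$. With Eq. (18),

$$
(1-C\eta)(H_0-E_N)-o(1)\ \le\ \mathcal U_s^\dagger H_s\,\mathcal U_s-\text{const}\ \le\ (1+C\eta)(H_0-E_N)+o(1).\tag{19}
$$

These estimates are uniform in $s_0$. By the min-max principle, the gap at $s_0$ is at least $(1-C\eta)\kappa-o(1)$. This exceeds $\kappa/2$ for small $\eta$ and large $L$, so by continuity Eq. (19) holds up to $s=1$.

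The unitary $\mathcal U_1$ commutes with $N_1$, $N_2$ and the projector on physical states. Restricting Eq. (19) to each physical sector proves the spectral statements in *iii)*. Finally, the ground state is the image under $\mathcal U_1$ of a superposition of the two Néel states, and $\|\mathcal U_1^\dagger\sigma_i\,\mathcal U_1-\sigma_i\|\le C\eta$. This gives the bound on the correlations.

## 6 Discussion and conclusions

We have shown that the most favorable regime for antiferromagnetism in a mass-imbalanced mixture can be controlled analytically. In the hard-core limit with immobile heavy atoms, the optimal spin gap is the energy of two mutually repelling domain walls, and Eq. (4) fixes its position and height exactly. For hard-core atoms at the Rb-K hopping ratio 0.033, both gaps and Néel order are established at the optimal coupling itself. For soft-core atoms, every fixed $U>0$ belongs to the antiferromagnetic phase once $\eta$ is small enough. The gapless weak-coupling region reported in Ref. [3] therefore cannot persist at any fixed $U$ as $\eta\to0$.

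The results have three limitations. First, we have not computed $\eta_0$, so the actual value of $U_K$ in a given experiment is not certified. Second-order perturbation theory [2,3] lowers the exchange by $4t_K^2/U_K$, which suggests that this correction matters in practice. Second, at the hopping ratio 0.050 we prove the gaps but not long-range order. The conditions in *ii)* are only sufficient, and they fall well short of the expected ordering for all $t_2\ne t_1$ [4]. Third, Eq. (4) is established as an equality for $U\ge2t_1$ and as an upper bound below that value. Extending the wall repulsion of Sec. 3.2 to arbitrary collections of walls would be a natural way to close this last case.
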